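\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qtn}{Question}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\conj}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ddb}{i \partial \conj{\partial}}

\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
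\DeclareMathOperator{\tr}{tr}

\title{The cusps of a ball quotient control its first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M_0$ be a noncompact finite volume quotient of the complex ball $\bbB^n$, $n \ge 2$, and let $M$ be a covering of degree $d$ with $\calE(M)$ cusps. Stover showed that $\calE$ can grow in a tower while $b_1$ stays bounded, which never happens for hyperbolic $2$- or $3$-manifolds. We show that ball quotients satisfy inequalities in the opposite direction. Every covering has $b_1(M) \ll \sqrt{d\, \calE(M)}$, and for regular coverings $b_1(M)$ is bounded by a polynomial in $\calE(M)$, independently of $d$. No arithmeticity or congruence hypothesis is needed. We also determine the pairs of growth exponents that occur in abelian towers, and we give a negative answer, in the noncompact case, to a question of Stover on virtual retractions.
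\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $\bbB^n$ be the complex ball and $\Gam \subset \PU(n,1)$ a nonuniform lattice, possibly with torsion. We call $M = \bbB^n / \Gam$ a \emph{cusped ball quotient}, and we write $b_1(M)$ for its first Betti number and $\calE(M)$ for its number of cusps. This paper concerns the relation between these two numbers. Throughout, $n \ge 2$.

For real hyperbolic $2$- and $3$-manifolds, cusps force homology, since $b_1 \ge \calE - 1$. Stover \cite{Stover} proved that this fails for quotients of $\bbB^2$ by building four towers of coverings. In the first, $b_1$ is bounded and $\calE$ is not. In the second both are bounded, and in the third both grow linearly in the degree. In the fourth both grow like fractional powers of the degree, and $\calE$ grows faster. He then asked which pairs $(b_1, \calE)$ occur.

In none of these towers does $b_1$ outgrow $\calE$. For $n = 1$ that is easy to arrange: a twice-punctured torus has cyclic coverings of every degree $d$ with two cusps and $b_1 = 2d + 1$. Our main result shows that there is no such regular tower over any ball quotient of higher dimension.

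\begin{thm}\label{thm:Regular}
For each $n \ge 2$ there is a constant $C_n$ such that every cusped quotient $M$ of $\bbB^n$ satisfies
\[
b_1(M) \le C_n \left( \calE(M)\, \frac{\vol(M)}{\# \Aut(M)} \right)^{4n + 1}.
\]
In particular, if $M \to M_0$ is a finite regular covering, then
\[
b_1(M) \le C_n \big( \vol(M_0)\, \calE(M) \big)^{4n + 1}.
\]
\end{thm}

Here $\Aut(M)$ is the group of holomorphic isometries of $M$. The point is that the degree of the covering does not appear in the second bound. The degree is not bounded in terms of $\calE(M)$, as the second of Stover's towers shows. For coverings that need not be regular we prove the following.

\begin{thm}\label{thm:AllCovers}
For each $n \ge 2$ there is a constant $C_n$ such that every covering $M \to M_0$ of degree $d$ between cusped quotients of $\bbB^n$ satisfies
\[
b_1(M) \le C_n \vol(M_0) \sqrt{d\, \calE(M)}.
\]
\end{thm}

Stover's third tower attains this bound up to a constant factor.

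\begin{cor}\label{cor:Towers}
Let $\{M_j\}$ be a tower of finite coverings of a cusped quotient $M_0$ of $\bbB^n$.
\begin{enumerate}
\item If $b_1(M_j)$ grows linearly in the volume, then so does $\calE(M_j)$.
\item If $\calE(M_j)$ is bounded, then $b_1(M_j) = O(\vol(M_j)^{1/2})$.
\item If $\calE(M_j)$ is bounded and each $M_j \to M_0$ is regular, then $b_1(M_j)$ is bounded.
\end{enumerate}
\end{cor}

The coverings of the twice-punctured torus show that all three statements are false for $n = 1$. Both theorems follow from an estimate for a single manifold or orbifold. It says that \emph{one} large cusp constrains the homology of the whole space.

\begin{thm}\label{thm:OneCusp}
For each $n \ge 2$ there is a constant $C_n$ with the following property. If a cusped quotient $M$ of $\bbB^n$ has an embedded cusp neighborhood of volume $v$, then
\[
b_1(M) \le C_n \left( \vol(M)^{1/2} + \frac{\vol(M)}{v^{1 - 1/n}} \right).
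\]
\end{thm}

The earlier upper bounds for $b_1$ that we know have hypotheses of a different kind. Marshall \cite{Marshall} used endoscopy to find the exact exponent $\frac{3}{8}$ for principal congruence towers when $n = 2$. Bounds from the trace formula, beginning with Sarnak and Xue \cite{Sarnak--Xue}, and from Price inequalities, due to Di Cerbo and Stern \cite{DiCerbo--Stern}, take their strength from large injectivity radius. The results above allow nonarithmetic lattices, noncongruence coverings, and towers whose fundamental groups have a large intersection.

We do not expect the exponent in Theorem \ref{thm:Regular} to be optimal. For abelian coverings we can give the sharp answer. We write $a_j \sim b_j$ when the ratio of two positive sequences is bounded above and below by positive constants.

\begin{thm}\label{thm:Abelian}
For every cusped quotient $M_0$ of $\bbB^n$ there is a constant $C$ such that $b_1(M) \le C\, \calE(M)$ for all finite abelian coverings $M \to M_0$. Conversely, there is a smooth arithmetic quotient $M_0$ of $\bbB^2$ that has, for all $0 \le \sigma \le \tau \le 1$, an infinite tower $\{M_j\}$ of abelian coverings with
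\[
b_1(M_j) \sim \vol(M_j)^\sigma \quad \textrm{and} \quad \calE(M_j) \sim \vol(M_j)^\tau.
\]
\end{thm}

Stover's geometric lower bounds for $b_1$ come from retractions onto totally geodesic subspaces, which Deraux \cite{Deraux} described for certain Deligne--Mostow orbifolds. Stover asked whether a quotient of $\bbB^n$ containing a totally geodesic quotient of $\bbB^m$ must have a finite covering that retracts onto some such subspace \cite[Question 5]{Stover}. Cusps give an elementary obstruction.

\begin{thm}\label{thm:Retract}
Let $M$ be a cusped arithmetic quotient of $\bbB^n$ and suppose that $\max\{2, n/2\} \le m < n$. Then $M$ contains immersed totally geodesic finite volume quotients of $\bbB^m$, but no finite covering of $M$ retracts onto such a subspace.
\end{thm}

These results do not determine the set of all pairs $(b_1, \calE)$, and they leave the retraction question open for compact ball quotients. See \S \ref{sec:Qns}.

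The idea of the proof of Theorem \ref{thm:OneCusp} is as follows. If $b_1$ is much larger than the square root of the volume, then the Hodge index theorem produces a fibration over a curve whose genus is comparable to $b_1$. The Schwarz lemma then says that the fibers have small volume. However, the boundary divisor of each cusp lies in a fiber, so a large cusp makes the fibers large. To remove the degree from the estimate in the regular case, we decompose $H^1(M)$ under the action of a cusp subgroup. An eigenvalue of high order comes with many Galois conjugates, and these would give some intermediate covering more homology than Theorem \ref{thm:OneCusp} allows.

The paper is organized as follows. In \S \ref{sec:Prelims} we recall what we need about ball quotients and their cusps. In \S \ref{sec:OneCusp} we prove Theorems \ref{thm:OneCusp} and \ref{thm:AllCovers}, and in \S \ref{sec:Regular} we prove Theorem \ref{thm:Regular}. Abelian towers are treated in \S \ref{sec:Abelian} and retractions in \S \ref{sec:Retract}. We end with some questions in \S \ref{sec:Qns}.

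\section{Preliminaries}\label{sec:Prelims}

Until the end of \S \ref{sec:Regular}, the notation $a \ll b$ means that $a \le C b$ for a constant $C$ depending only on $n$.

\subsection{The ball and its quotients}\label{ssec:Ball}

We use the K\"ahler form $\om = -\ddb \log(1 - |z|^2)$ on $\bbB^n$, and the volume of a $k$-dimensional complex subvariety means the integral of $\om^k$ over it. For a lattice $\Gam$ we write $\vol(\Gam)$ for the volume of $\bbB^n / \Gam$ and set $b_i(\Gam) = \dim H^i(\Gam; \bbC)$. By the theorems of Kazhdan--Margulis \cite{Kazhdan--Margulis} and Samet \cite{Samet}, every lattice in $\PU(n,1)$ satisfies
\begin{equation}\label{eq:Samet}
1 \ll \vol(\Gam) \quad \textrm{and} \quad b_i(\Gam) \ll \vol(\Gam).
\end{equation}
For torsion-free lattices the second inequality is due to Gromov \cite{BGS}.

Let $\Gam$ be a nonuniform lattice and $\Gam_*$ a neat normal subgroup of finite index. Then $M_* = \bbB^n / \Gam_*$ has a smooth projective toroidal compactification $X$, on which $G = \Gam / \Gam_*$ acts \cite{AMRT, Mok}. The boundary $D = X \smallsetminus M_*$ is a disjoint union of abelian varieties $T_i$ with negative normal bundles. Their classes are linearly independent in $H^2(X)$, since $T_i^n \neq 0$. The Gysin sequence
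\[
0 \to H^1(X) \to H^1(M_*) \to \bigoplus_i \bbC [T_i] \to H^2(X) \to H^2(M_*)
\]
then shows that $H^1(X) = H^1(M_*)$ and that $H^{2,0}(X)$ injects into $H^2(M_*)$. Taking $G$-invariants gives
\begin{equation}\label{eq:Hodge}
b_1(\Gam) = 2 \dim H^{1,0}(X)^G \quad \textrm{and} \quad \dim H^{2,0}(X)^G \le b_2(\Gam) \ll \vol(\Gam).
\end{equation}

\subsection{Cusps}\label{ssec:Cusps}

See \cite{Goldman, Parker, Bakker--Tsimerman} for the facts in this subsection. Let $P$ be the stabilizer in $\Gam$ of a parabolic fixed point, and let $U \subset P$ be its subgroup of unipotent elements. We call $U$ a \emph{unipotent cusp subgroup}. It is a lattice in the Heisenberg group of dimension $2n - 1$, its center $Z$ is infinite cyclic, and $U / Z \cong \bbZ^{2n - 2}$. The group $P / U$ is finite and acts faithfully on $U / Z$. Minkowski's bound for finite subgroups of $\GL_{2n-2}(\bbZ)$ therefore gives
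\begin{equation}\label{eq:Index}
[P : U] \ll 1.
\end{equation}

Identify $\bbB^n$ with the Siegel domain
\[
\{ (\zeta, w) \in \bbC^{n - 1} \times \bbC\ :\ y = \mathrm{Im}(w) - |\zeta|^2 > 0 \},
\]
with the fixed point at infinity. Then $\om = -\ddb \log y$, and $Z$ is generated by a translation $w \mapsto w + t$ with $t > 0$. If the horoball $H = \{y > y_0\}$ is disjoint from its translates by $\Gam \smallsetminus P$, we call $H / P$ an \emph{embedded cusp neighborhood}. By the complex hyperbolic version of Shimizu's lemma \cite{Parker}, this holds when $y_0$ is a certain absolute constant times $t$.

The quotient $Y = H / U$ is a punctured disk bundle over the abelian variety $T = \bbC^{n - 1} / (U / Z)$, with fiber coordinate $\exp(2 \pi i w / t)$. Let $\conj{Y} = Y \cup T$ be the disk bundle. The form $\theta = -\ddb y = \ddb |\zeta|^2$ is pulled back from a K\"ahler form on $T$, and $2 \theta / t$ represents the first Chern class of the conormal bundle of $T$. Hence $e = \int_T (2 \theta / t)^{n - 1}$ is a positive integer. Integrating
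\[
\om^n = n\, y^{-n - 1}\, \theta^{n - 1} \wedge i \partial y \wedge \conj{\partial} y
\]
gives $\vol(Y) = e\, (t / 2 y_0)^n$. Since $e \ge 1$, it follows that
\begin{equation}\label{eq:Torus}
\int_T (\theta / y_0)^{n - 1} = e\, (t / 2 y_0)^{n - 1} \ge \vol(Y)^{1 - 1/n}.
\end{equation}
With Shimizu's lemma and \eqref{eq:Index}, the same formula shows that every cusp of every lattice has an embedded neighborhood with
\begin{equation}\label{eq:Shimizu}
\vol(H / P) \gg 1.
\end{equation}

\section{Ball quotients with a large cusp}\label{sec:OneCusp}

Call a space $W$ of holomorphic $1$-forms \emph{isotropic} if $\eta \wedge \eta' = 0$ for all $\eta, \eta' \in W$. For a space $V$ of holomorphic $1$-forms, let $V \wedge V$ be the span of the wedge products of its elements. The classical Castelnuovo--de Franchis inequality is a lower bound for $\dim(V \wedge V)$ that is linear in $\dim V$. We need a quadratic bound, and we obtain it by normalizing a basis in the manner of Kempf and Ness \cite{Kempf--Ness}.

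\begin{lem}\label{lem:Wedge}
Let $X$ be a connected compact K\"ahler manifold of dimension $n \ge 2$, and let $V \subset H^{1,0}(X)$ have dimension $q$. Either $V$ contains an isotropic subspace of dimension at least $q / 2$, or
\[
q^2 \le 2 n (n - 1) \dim(V \wedge V).
\]
\end{lem}

\begin{proof}
Assume that every isotropic subspace has dimension less than $q / 2$. Fix a K\"ahler form $\kappa$. For holomorphic $2$-forms $s$ and closed real $(1,1)$-forms $\alpha, \beta$, set
\[
\|s\|^2 = \int_X s \wedge \conj{s} \wedge \kappa^{n - 2}, \qquad Q(\alpha, \beta) = \int_X \alpha \wedge \beta \wedge \kappa^{n - 2}.
\]
By the Hodge index theorem, $Q$ is nondegenerate on $H^{1,1}(X; \bbR)$ and has exactly one positive eigenvalue. For $\eta \in V$ write $\alpha_\eta = i \eta \wedge \conj{\eta}$, so that $Q(\alpha_\eta, \alpha_{\eta'}) = \|\eta \wedge \eta'\|^2$. Given a basis $\eta_1, \dots, \eta_q$ of $V$, define
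\[
B = \sum_j \alpha_{\eta_j}, \qquad E = Q(B, B) = \sum_{j, k} \|\eta_j \wedge \eta_k\|^2.
\]
Both are unchanged by a unitary change of basis.

We claim that $E$ attains a minimum on the bases of volume one, where volume is measured by some fixed hermitian inner product on $V$. Up to a unitary change, such a basis is $e^{a_1} u_1, \dots, e^{a_q} u_q$, where the $u_j$ are orthonormal, $a_1 \ge \dots \ge a_q$, and $\sum a_j = 0$. It suffices to show that $E \to \infty$ as $|a| \to \infty$. Passing to a subsequence, we may assume that $u \to u^*$ and $a / |a| \to a^*$. Note that $a_1^* > 0$.

Nonzero forms whose wedge product with $u_1^*$ vanishes are meromorphic multiples of $u_1^*$, so they span an isotropic subspace. There is thus a least $k$ with $u_1^* \wedge u_k^* \neq 0$, and $k - 1 < q / 2$. If $a_1^* + a_k^* \le 0$, then
\[
0 = \sum_j a_j^* \le (k - 1) a_1^* + (q - k + 1) a_k^* \le (2 (k - 1) - q)\, a_1^* < 0,
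\]
which is absurd. Therefore $E \ge e^{2 (a_1 + a_k)} \|u_1 \wedge u_k\|^2 \to \infty$, and the claim follows.

Now fix a minimizing basis and declare it to be orthonormal. We have $E > 0$ because $V$ is not isotropic. Differentiating $E$ in the directions of traceless hermitian matrices shows that the matrix with entries $Q(i \eta_j \wedge \conj{\eta}_k, B)$ is scalar. Its trace is $E$, so $Q(\alpha_\eta, B) = E / q$ for every unit vector $\eta \in V$. Thus
\[
\alpha_\eta = B / q + \alpha_\eta^0 \quad \textrm{with} \quad Q(\alpha_\eta^0, B) = 0,
\]
and $Q(\alpha_\eta, \alpha_\eta) = 0$ gives $Q(\alpha_\eta^0, \alpha_\eta^0) = -E / q^2$. Since $Q$ is negative definite on the orthogonal complement of $B$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:SmallWedge}
\|\eta \wedge \eta'\|^2 = E / q^2 + Q(\alpha_\eta^0, \alpha_{\eta'}^0) \le 2 E / q^2
\end{equation}
for all unit vectors $\eta, \eta' \in V$.

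Let $s_1, \dots, s_p$ be an orthonormal basis of $V \wedge V$ and put $\mu = \sum s_l \wedge \conj{s}_l \wedge \kappa^{n - 2}$. Then $\int_X \mu = p$, and every $s \in V \wedge V$ satisfies $s \wedge \conj{s} \wedge \kappa^{n - 2} \le \|s\|^2 \mu$ pointwise. Given $x \in X$, we can compute $B$ using an orthonormal basis of $V$ in which all but at most $n$ forms vanish at $x$. By \eqref{eq:SmallWedge}, we obtain
\[
B \wedge B \wedge \kappa^{n - 2} \le n (n - 1) \frac{2 E}{q^2}\, \mu
\]
at every point. Integrating over $X$ and dividing by $E$ proves the lemma.
\end{proof}

The next lemma is where the cusp enters. We use the notation of \S \ref{ssec:Cusps}.

\begin{lem}\label{lem:LevelSets}
Let $h$ be a nonconstant bounded holomorphic function on $Y$. Then $h$ extends holomorphically to $\conj{Y}$, takes a constant value $c_0$ on $T$, and satisfies
\[
\liminf_{c \to c_0} \vol(h^{-1}(c)) \ge 3^{1 - n} \vol(Y)^{1 - 1/n},
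\]
where $c$ runs over the regular values different from $c_0$.
\end{lem}

\begin{proof}
The first two assertions follow from Riemann's extension theorem and compactness of $T$. Choose a smooth decreasing convex function $\psi$ with $\psi(y) = -\log y$ for $y \le 2 y_0$ and $\psi'(y) = -1 / (3 y_0)$ for $y \ge 4 y_0$. Potentials of this kind are also used in \cite{Bakker--Tsimerman}. The form
\[
\wt{\om} = \ddb \psi(y) = \psi''(y)\, i \partial y \wedge \conj{\partial} y - \psi'(y)\, \theta
\]
is semipositive. It equals $\theta / (3 y_0)$ near $T$, so it extends smoothly to $\conj{Y}$.

The set $K = \{y \ge \frac{3}{2} y_0\} \cup T$ is compact. For $c \neq c_0$ the level set $F_c = h^{-1}(c)$ misses $T$, so $F_c \cap K$ is a compact subset of $Y$. The function $\psi(y) + \log y$ vanishes near the boundary of $K$, and so Stokes' theorem gives
\[
\vol(F_c) \ge \int_{F_c \cap K} \om^{n - 1} = \int_{F_c \cap K} \wt{\om}^{n - 1}.
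\]
As $c \to c_0$, the currents $[F_c]$ converge on $\conj{Y}$ to the divisor of $h - c_0$, which is effective and contains $T$. Testing against $\wt{\om}^{n - 1}$ times a cutoff function that is supported in $K$ and equal to one near $T$, we find
\[
\liminf_{c \to c_0} \vol(F_c) \ge \int_T \big( \theta / (3 y_0) \big)^{n - 1}.
\]
The lemma now follows from \eqref{eq:Torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OneCusp}]
Write $M = \bbB^n / \Gam$, and let $\Gam_*$, $M_*$, $X$, $D$, and $G$ be as in \S \ref{ssec:Ball}. Apply Lemma \ref{lem:Wedge} to $V = H^{1,0}(X)^G$, which has dimension $q = b_1(M) / 2$. If the second alternative holds, then $q^2 \ll \vol(M)$ by \eqref{eq:Hodge} and we are done. We are also done by \eqref{eq:Samet} if $q \le 2$. We may therefore assume that $V$ contains an isotropic subspace $W$ with $\dim W \ge \max\{2, q / 2\}$.

By the Castelnuovo--de Franchis theorem (see \cite{Catanese}), $W$ is pulled back from a smooth projective curve $C_*$ by a surjective holomorphic map $X \to C_*$ with connected fibers. The general fibers are the leaves of the foliation defined by $W$. Since $G$ fixes $W$ pointwise, it permutes the fibers and acts on $C_*$, and the forms in $W$ descend to $C = C_* / G$. We obtain a $G$-invariant surjective holomorphic map
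\[
f : X \to C
\]
onto a curve of genus $g \ge \max\{2, q / 2\}$. A holomorphic map from an abelian variety to $C$ is constant, so $f(D)$ is finite.

Let $C^\circ$ be the complement in $C$ of $f(D)$ and the critical values of $f$. Over $C^\circ$ the map $M_* \to C$ is a proper submersion. Since $\om$ is closed, the number
\[
A = \frac{1}{\# G} \int_{f^{-1}(c)} \om^{n - 1}
\]
does not depend on $c \in C^\circ$. It is the volume of a general fiber in the orbifold $M$. Let $\om_C$ be the form on $C$ induced by our K\"ahler form on $\bbB^1$. It has total area $2 \pi (g - 1)$, and the Schwarz lemma gives $f^* \om_C \le \om$. Therefore
\begin{equation}\label{eq:Schwarz}
2 \pi (g - 1) A = \int_M f^* \om_C \wedge \om^{n - 1} \le \vol(M).
\end{equation}

It remains to bound $A$ from below. The map $\bbB^n \to C$ is $\Gam$-invariant. It thus lifts to a map $\wt{f} : \bbB^n \to \bbB^1$ that is equivariant for a homomorphism $f_* : \Gam \to \pi_1(C)$. Let $H / P$ be the given cusp neighborhood and $U \subset P$ the unipotent subgroup. The quotient $H / (U \cap \Gam_*)$ lies in a disk bundle in $X$ whose zero section is contracted by $f$. Hence $f_*$ is trivial on $U \cap \Gam_*$. Since $\pi_1(C)$ is torsion-free, $f_*$ is trivial on $U$.

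Thus $\wt{f}$ descends to a nonconstant bounded holomorphic function $h$ on $Y = H / U$. The orbifold covering $Y \to H / P$ has degree $[P : U]$ and sends each level set of $h$ into a fiber of $f$. All values $c \neq c_0$ close enough to $c_0$ lie over $C^\circ$, and $\vol(Y) \ge v$. Lemma \ref{lem:LevelSets} and \eqref{eq:Index} now give
\[
A \gg v^{1 - 1/n}.
\]
By \eqref{eq:Schwarz}, we conclude that $b_1(M) \le 4 g \le 8 (g - 1) \ll \vol(M) / v^{1 - 1/n}$.
\end{proof}

We always have $v \le \vol(M)$. When $v \gg 1$, Theorem \ref{thm:OneCusp} therefore implies the simpler bound
\begin{equation}\label{eq:Simple}
b_1(M) \ll \frac{\vol(M)}{\sqrt{v}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:AllCovers}]
By \eqref{eq:Shimizu}, $M_0$ has an embedded cusp neighborhood of volume $v_0 \gg 1$. Its inverse image in $M$ consists of at most $\min\{d, \calE(M)\}$ embedded cusp neighborhoods, and it has total volume $d v_0$. One of them has volume $v \gg \max\{1, d / \calE(M)\}$. Now apply \eqref{eq:Simple} with $\vol(M) = d \vol(M_0)$.
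\end{proof}

\section{The proof of Theorem \ref{thm:Regular}}\label{sec:Regular}

We first treat coverings whose deck group is generated by one cusp. Let $\varphi$ denote Euler's function.

\begin{prop}\label{prop:Inert}
Let $\Lam \subset \PU(n,1)$ be a nonuniform lattice and $U \subset \Lam$ a unipotent cusp subgroup. If $\Gam$ is a normal subgroup of finite index with $\Gam U = \Lam$, then
\[
b_1(\Gam) \ll \vol(\Lam)^{4n + 1}.
\]
\end{prop}

\begin{proof}
Set $G = \Lam / \Gam$, which is a quotient of $U$. For a normal subgroup $K \subset G$, let $\Lam_K$ be its inverse image in $\Lam$. Choose a horoball $H$ for $\Lam$ that is centered at the fixed point of $U$ and satisfies \eqref{eq:Shimizu}. Then $H / (P \cap \Lam_K)$ is an embedded cusp neighborhood for $\Lam_K$, and
\[
[P : P \cap \Lam_K] \ge [U : U \cap \Lam_K] = [G : K].
\]
Its volume is thus $\gg [G : K]$, while $\vol(\Lam_K) = [G : K] \vol(\Lam)$. By \eqref{eq:Simple},
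\begin{equation}\label{eq:Intermediate}
\dim H^1(\Gam; \bbC)^K = b_1(\Lam_K) \ll \vol(\Lam)\, [G : K]^{1/2}.
\end{equation}

Let $\rho$ be an irreducible representation of $G$ that occurs in $H^1(\Gam; \bbC)$. Write $r$ for its dimension and $K$ for its kernel. The center of $G / K$ acts faithfully by scalars, so it is cyclic. We call its order $m$ the \emph{level} of $\rho$. Since $G / K$ is nilpotent of class at most two, each noncentral element $g$ is conjugate to $g z$ for some central $z \neq 1$, and this forces $\tr \rho(g) = 0$. The orthogonality relations then give
\[
[G : K] = m r^2.
\]

A generator for the center of $G / K$ acts on $H^1(\Gam; \bbC)^K$ with a primitive $m$-th root of unity as an eigenvalue of multiplicity at least $r$. This action is defined over $\bbQ$, so the same is true of every primitive $m$-th root of unity. Hence \eqref{eq:Intermediate} gives
\[
\varphi(m)\, r \ll \vol(\Lam)\, m^{1/2}\, r,
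\]
and the dimension $r$ cancels. For every $\epsilon > 0$, the ratio $\varphi(m) / m^{1 - \epsilon}$ is bounded below by a positive constant. It follows that all the levels that occur are at most some number
\[
\mu \ll \vol(\Lam)^{2 + 1 / (2n)}.
\]

Let $z$ generate the center $Z$ of $U$, and let $x_1, \dots, x_{2n - 2} \in U$ lift a basis of $U / Z$. If $\rho$ has level $m$, then $\rho(z^m) = 1$. For $x, x' \in U$ we have $[x^m, x'] = [x, x']^m \in \langle z^m \rangle$. Thus $\rho(x^m)$ is central, and so $\rho(x^{m^2}) = 1$. Every representation of level $m$ is therefore trivial on the normal subgroup $K_m \subset G$ generated by the images of $z^m$ and the $x_j^{m^2}$. Every element of $U$ has the form $x_1^{a_1} \cdots x_{2n - 2}^{a_{2n - 2}} z^b$, so
\[
[G : K_m] \le m^{4n - 3}.
\]
Applying \eqref{eq:Intermediate} once more,
\[
b_1(\Gam) \le \sum_{m \le \mu} \dim H^1(\Gam; \bbC)^{K_m} \ll \vol(\Lam)\, \mu^{2n - 1/2} \ll \vol(\Lam)^{4n + 1}.
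\]
In the last step we used that $\vol(\Lam) \gg 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Regular}]
Write $M = \bbB^n / \Gam$ and let $N$ be the normalizer of $\Gam$ in $\PU(n,1)$. Then $N$ is a lattice and $\Aut(M) = N / \Gam$. Let $P$ be the stabilizer in $N$ of a parabolic fixed point, with unipotent subgroup $U$. The number of cusps of $M$ above the associated cusp of $\bbB^n / N$ is $[N : \Gam P]$. By \eqref{eq:Index}, the lattice $\Lam = \Gam U$ then satisfies
\[
\vol(\Lam) \le [P : U]\, [N : \Gam P] \vol(N) \ll \calE(M)\, \frac{\vol(M)}{\# \Aut(M)}.
\]
Proposition \ref{prop:Inert} gives the first inequality. The second follows because the deck group of a regular covering is a subgroup of $\Aut(M)$.
\end{proof}

\begin{rem}
In \cite{Stover}, boundedness of $b_1$ in the towers over Hirzebruch's ball quotient is deduced from a homomorphism onto $\bbZ^2$ with finitely generated kernel. The argument above does not require the coverings to factor through a common infinite quotient.
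\end{rem}

\section{Abelian towers}\label{sec:Abelian}

In this section implied constants may depend on $M_0 = \bbB^n / \Gam$. Let $\wh{\Gam} = \Hom(\Gam, \bbC^*)$ be the character group, and let $\wh{\Gam}_0$ be the subgroup of characters that are trivial on every unipotent cusp subgroup. The use of Laurent's theorem below goes back to Sarnak and Adams \cite{Sarnak--Adams}.

\begin{prop}\label{prop:Characters}
If $M \to M_0$ is a finite abelian covering with deck group $A$, and $\wh{A} \subset \wh{\Gam}$ is the character group of $A$, then
\[
b_1(M) \ll \# (\wh{A} \cap \wh{\Gam}_0) \ll \calE(M).
\]
\end{prop}

\begin{proof}
We have $b_1(M) = \sum_{\chi \in \wh{A}} \dim H^1(\Gam; \bbC_\chi)$, and each term is at most the number of generators of $\Gam$. The set $\mathcal{V}$ of characters with nonzero $H^1$ is Zariski closed in $\wh{\Gam}$. By Laurent's theorem \cite{Laurent}, its torsion points lie in finitely many cosets $\chi_i \bbT_i \subset \mathcal{V}$, where $\chi_i$ has finite order and $\bbT_i$ is a connected subtorus.

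We claim that $\bbT_i \subset \wh{\Gam}_0$. If not, then $\bbT_i$ restricts nontrivially to some unipotent cusp subgroup $U$. The elements of $2$-power order are Zariski dense in $\bbT_i$. We can therefore multiply $\chi_i$ by such elements to get characters $\chi \in \mathcal{V}$ whose restrictions to $U$ have arbitrarily large order $m_U$. If $m$ is the order of $\chi$, then $m / \varphi(m)$ stays bounded. Every Galois conjugate of $\chi$ lies in $\mathcal{V}$, and $\ker(\chi)$ has an embedded cusp neighborhood of volume $\gg m_U$. By \eqref{eq:Simple},
\[
\varphi(m) \le b_1(\ker \chi) \ll m / \sqrt{m_U},
\]
which is a contradiction.

Since $\# (\wh{A} \cap \chi_i \bbT_i) \le \# (\wh{A} \cap \bbT_i)$, the first inequality follows. For the second, fix a cusp and let $\conj{U} \subset \conj{P}$ be the images in $A$ of its groups $U \subset P$. Then $\# (\wh{A} \cap \wh{\Gam}_0) \le [A : \conj{U}] \ll [A : \conj{P}] \le \calE(M)$.
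\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Abelian}]
The first assertion is contained in Proposition \ref{prop:Characters}. For the second we combine the examples of \cite[\S\S 3, 5]{Stover}.

Let $\zeta = e^{\pi i / 3}$ and $E = \bbC / \bbZ[\zeta]$. Hirzebruch's ball quotient \cite{Hirzebruch, Holzapfel} is obtained by blowing up $E \times E$ at the origin and removing the proper transforms of the curves
\[
\{w = 0\}, \quad \{z = 0\}, \quad \{w = z\}, \quad \{w = \zeta z\}.
\]
Its fundamental group maps onto $\pi_1(E \times E) = \bbZ[\zeta]^2$, and the four cusp subgroups map onto the fundamental groups of these curves. Write elements of $\bbZ[\zeta]^2$ as $(a + b \zeta, c + d \zeta)$ and define
\[
\lambda_2 = a, \qquad \lambda_3 = a + b + c + d.
\]
Then $\lambda_2$ vanishes on the second cusp subgroup but not on the first, and $\lambda_3$ vanishes on none of them.

The manifold $C_0$ of \cite[\S 5]{Stover} admits a surjective holomorphic map onto a compact curve of genus at least two. Both it and Hirzebruch's example are cusped arithmetic quotients of $\bbB^2$ associated with $\bbQ(\sqrt{-3})$, so they have a common finite covering $M_0 = \bbB^2 / \Gam$. Then $\Gam$ maps onto a closed surface group of genus at least two. As in the proof of Theorem \ref{thm:OneCusp}, this map is trivial on every cusp subgroup. Let $\lambda_1$ be its composition with a surjection onto $\bbZ$. Restrict $\lambda_2$ and $\lambda_3$ to $\Gam$ and rescale them to be surjective.

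Let $a_1, a_2, a_3$ be powers of $2, 3, 5$, respectively. Reducing $\lambda_k$ modulo $a_k$ defines an abelian covering $M \to M_0$ of degree $a_1 a_2 a_3$, with deck group $A$. Every cusp subgroup has image of order $\gg a_3$ in $A$, and some cusp subgroup has image of order at most $a_3$. Hence $\calE(M) \sim a_1 a_2$. The group $\pi_1(M)$ maps onto a subgroup of index $a_1$ in the surface group, or onto a finite index subgroup of it, so $b_1(M) \gg a_1$.

The $a_k$ are pairwise coprime, so a character of $A$ lies in $\wh{\Gam}_0$ if and only if its three primary components do. Each of $\lambda_2$ and $\lambda_3$ is nonzero on some unipotent cusp subgroup, which leaves boundedly many choices for the second and third components. Proposition \ref{prop:Characters} now gives $b_1(M) \ll a_1$. To finish, choose nondecreasing sequences
\[
a_1 \sim e^{\sigma j}, \qquad a_2 \sim e^{(\tau - \sigma) j}, \qquad a_3 \sim e^{(1 - \tau) j}. \qedhere
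\]
\end{proof}

\section{Retractions}\label{sec:Retract}

The obstruction in this section is that cusp subgroups are nilpotent but not virtually abelian. Agol and Stover \cite{Agol--Stover} note that the same feature prevents nonuniform lattices in $\PU(n,1)$ from being RFRS.

\begin{proof}[Proof of Theorem \ref{thm:Retract}]
Let $\Gam$ be the fundamental group of a finite covering of $M$. It is commensurable with the group of integral points of the special unitary group of a hermitian form $h$ of signature $(n,1)$ over an imaginary quadratic field $\ell$; see \cite[\S 2.2]{Stover}. Subspaces of $\ell^{n + 1}$ of signature $(m, 1)$ give totally geodesic finite volume quotients of $\bbB^m$.

Now let $W \subset \bbC^{n + 1}$ be any subspace of signature $(m, 1)$ whose stabilizer $\Del \subset \Gam$ acts with finite covolume on the associated $\bbB^m$. A subgroup of finite index in $\Del$ is represented by matrices over $\ell$, and it acts irreducibly on $W$ by Borel density. It also preserves every conjugate $W'$ of $W$ under $\Aut(\bbC / \ell)$. Since $2 (m + 1) > n + 1$, we have $W \cap W' \neq 0$, and hence $W' = W$. Thus $W$ is defined over $\ell$.

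On the $\ell$-points of $W$, the form $h$ defines an indefinite rational quadratic form in $2m + 2 \ge 6$ variables. By Meyer's theorem it has an isotropic vector $\xi$, which gives a parabolic fixed point of $\Gam$. Let $U \subset \Gam$ be the associated unipotent cusp subgroup. Its center is generated by a transvection $z$ of the form $x \mapsto x + a\, h(x, \xi)\, \xi$. This element preserves $W$ and acts on $\bbB^m$ with infinite order.

A retraction would induce a homomorphism $\rho$ from $\Gam$ to a discrete subgroup of $\PU(m,1)$ that agrees with the natural action on a finite index subgroup of $\Del$. In particular, $\rho(z)$ would have infinite order. Every nontrivial normal subgroup of the nilpotent group $U$ meets its center, so $\rho$ would be injective on $U$. Then $U$ would act freely and properly on $\bbB^m$. This is impossible, because $U$ has cohomological dimension $2n - 1 > 2m$.
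\end{proof}

\section{Closing questions and remarks}\label{sec:Qns}

Theorem \ref{thm:Abelian} suggests that the correct exponent in Theorem \ref{thm:Regular} is one, and we know of no example showing that regularity is needed.

\begin{qtn}
Let $M_0$ be a cusped quotient of $\bbB^n$. Is there a constant $C$ such that $b_1(M) \le C\, \calE(M)$ for all finite coverings $M$ of $M_0$?
\end{qtn}

Without a deck group there are no eigenvalues to conjugate, and our methods stop at Theorem \ref{thm:AllCovers}. The same difficulty arises for the following form of Stover's question about the pairs $(b_1, \calE)$.

\begin{qtn}
Fix $n \ge 2$ and $\beta \ge 1$. Is $b_1$ bounded on the set of all smooth quotients of $\bbB^n$ with $\beta$ cusps?
\end{qtn}

This is already interesting for $n = 2$ and $\beta = 1$, where examples were found by Deraux and Stover \cite{Deraux--Stover}. By Theorem \ref{thm:Regular}, a sequence with $\beta$ cusps and $b_1 \to \infty$ must have $\vol(M) / \# \Aut(M) \to \infty$.

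\begin{qtn}
Do Theorems \ref{thm:Regular} and \ref{thm:AllCovers} hold for the first Betti number with coefficients in a finite field?
\end{qtn}

Our proofs use Hodge theory in an essential way.

\begin{qtn}
Is there a compact ball quotient that contains a totally geodesic quotient of $\bbB^m$, but has no finite covering that retracts onto one?
\end{qtn}

\end{document}
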